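\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Universal tightness in loop soups]{Universal tightness in loop soups\\ and in the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest cluster of a reversible Markov loop soup is of the order of its typical size. The upper tail is exponential, the lower tail is polynomial, and the constants depend only on the intensity. The result has three features. First, it extends Hutchcroft's universal tightness theorem [\textit{Probab. Theory Related Fields} \textbf{181} (2021) 533--570] from Bernoulli percolation to a family of strongly correlated models, with no assumption on the graph. Second, it covers the sign clusters of the Gaussian free field on every transient metric graph. Finally, the bounds have the optimal form for intensities at most one, and they fail without reversibility. The main tool is a Hoffmann--J{\o}rgensen inequality for the loop measure, in which self-adjointness of stopping operators takes the place of independence.
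\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove a universal tightness theorem for loop soups and the Gaussian free field (see Theorem~\ref{Tmain}). A theorem of this kind says that the largest cluster of a percolation model is unlikely to be much larger or much smaller than its typical size, even when that size is unknown. We begin with the version for independent percolation.

\begin{theorem}[Hutchcroft, {\cite[Theorem 2.2]{Hu}}]\label{Thu}
Consider Bernoulli bond percolation on a countable weighted graph. Let $\Lambda$ be a finite set of vertices, $K_x$ the cluster of $x$, $W:=\max_x|K_x\cap\Lambda|$, and $M:=\min\{n:\Prob(W\ge n)\le e^{-1}\}$. There are absolute constants $c,C>0$ such that for all $t\ge1$, $0<\varepsilon\le1$ and $x$,
\begin{gather*}
\Prob(W\ge tM)\le e^{-ct},\qquad \Prob(W<\varepsilon M)\le C\varepsilon,\\
\Prob(|K_x\cap\Lambda|\ge tM)\le Ce^{-ct}\,\Prob(|K_x\cap\Lambda|\ge M).
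\end{gather*}
\end{theorem}

The proof cuts a large cluster into edge-disjoint connected pieces and applies the van den Berg--Kesten (BK) inequality \cite{BK}. The result is a relative of the inequality of Hoffmann--J{\o}rgensen \cite{HJ}. Khare and Rajaratnam showed that the latter needs no linear structure; the following is a special case of their theorem.

\begin{theorem}[Khare and Rajaratnam, {\cite{KR}}]\label{Tkr}
Let $X_1,\dots,X_n$ be independent random elements of a separable semigroup with a translation-invariant metric $d$. Fix $z_0$, and put $U:=\max_j d(z_0,z_0X_1\cdots X_j)$. Then for $1\le k\le n+1$ and $s,t\ge0$,
\[
\Prob\bigl(U>(2k-1)t+(k-1)s\bigr)\le \Prob(U>t)^k+\Prob\Bigl(\max_j d(z_0,z_0X_j)>s\Bigr).
\]
\end{theorem}

The idea behind Theorem~\ref{Tkr} is to stop the path each time it has made a fixed amount of progress, and to pay a fixed factor for each restart. We use this idea to answer the following question: does Theorem~\ref{Thu} have a counterpart, valid on every graph, for loop percolation and for the Gaussian free field? There are three motivations for asking.

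First, loop percolation \cite{LL,CS} is a basic model with long-range dependence. By a theorem of Lupu \cite{Lu}, its metric graph version at intensity $1/2$ gives the sign clusters of the free field. The size of the largest such cluster was the subject of conjectures of Werner \cite{We}. Drewitz, Pr\'evost and Rodriguez \cite{DPR} determined its order on $\Z^d$ for $d=3,4,5$, and on other graphs that satisfy volume, Green function and one-arm estimates. Zhang \cite{Zh} has recently examined universal tightness for critical free field clusters, using capacity estimates on Euclidean lattices. To our knowledge, no bound that is uniform over all graphs was known, at any intensity. Theorem~\ref{Tmain} gives one at every intensity.

Second, the proof of Theorem~\ref{Thu} does not carry over. The BK inequality holds for loops, but it cannot share one loop between two pieces of a cluster. A cluster held together by a single long loop plays the part of the last term in Theorem~\ref{Tkr}. For general Poisson families of sets that term cannot be removed, and universal tightness is false. We remove it by running the stopping time argument \emph{inside} the loop. The arcs of a loop are not independent, because the loop has to close. However, the stopping operators of a reversible chain are self-adjoint for its Dirichlet form, and this turns out to be enough.

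Third, universal tightness is useful where exponents are out of reach. Our result applies to critical loop percolation on $\Z^d$ and to the free field at its upper critical dimension $d=6$. As in \cite{Hu}, it also yields a hyperscaling inequality.

\section{Loop soups and the main result}

We first fix the setting; see \cite{LJ} for background.

\begin{definition}
Let $V$ be a countable set and $P$ a substochastic matrix on $V$. We assume that $P$ is \emph{reversible}: $\pi(x)P(x,y)=\pi(y)P(y,x)$ for some $\pi:V\to(0,\infty)$. A \emph{path} is a sequence $\gamma=(x_0,\dots,x_n)$ with $n\ge0$. Its weight is $P(\gamma):=\prod_{i=1}^nP(x_{i-1},x_i)$, and we write $\gamma[i,j]:=(x_i,\dots,x_j)$. A \emph{loop} is a path with $n\ge1$ and $x_n=x_0$. The \emph{loop measure} is $\nu(\gamma):=P(\gamma)/n$.

The \emph{loop soup of intensity $\alpha>0$} is the Poisson process $\omega$ with intensity measure $\alpha\nu$. Its \emph{clusters} are the classes of the smallest equivalence relation on $V$ in which the vertices of each loop of $\omega$ are equivalent.
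\end{definition}

\begin{definition}
Let $m$ be a nonzero finite measure on $V$, called the \emph{mass}. Write $K_x$ for the cluster of $x$, and put
\[
W:=\max_{x\in V}m(K_x),\qquad M:=\min\{t\ge0:\Prob(W>t)\le e^{-1}\}.
\]
\end{definition}

The basic example is $m(K)=|K\cap\Lambda|$ with $\Lambda$ finite. Here is the main result.

\begin{utheorem}\label{Tmain}
There is an absolute constant $C$ with the following property. Let $V,P,\alpha,m$ be as above, and put $a:=\min(\alpha,1)$. Let $\lambda>0$, and define
\[
\delta:=\Prob(W\le\lambda),\qquad \kappa:=(\delta/2)^{C/a}.
\]
Then for all $t\ge1$ and $x\in V$,
\begin{align}
\Prob(W>t\lambda)&\le 2e^{-\kappa t},\label{Emax}\\
\Prob(m(K_x)>t\lambda)&\le 2e^{-\kappa t}\,\Prob(m(K_x)>\lambda).\label{Eroot}
\end{align}
\end{utheorem}

This contains analogues of all three assertions of Theorem~\ref{Thu}. Taking $\lambda=M$ gives, with $c=c(a)>0$,
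\[
\Prob(W>tM)\le2e^{-ct},\qquad \Prob(m(K_x)>tM)\le 2e^{-ct}\,\Prob(m(K_x)>M).
\]
Next take $\lambda=\varepsilon M$ and $t=1/(2\varepsilon)$, where $\varepsilon\le1/2$. Since $\Prob(W>M/2)>e^{-1}$, inequality \eqref{Emax} forces $\kappa\le4\varepsilon$. That is,
\[
\Prob(W\le\varepsilon M)\le 2(4\varepsilon)^{a/C}.
\]

For $\alpha\le1$, the form of Theorem~\ref{Tmain} cannot be improved. Let $V$ consist of a centre $o$ and $N$ leaves of unit mass, with $P(o,v)=r/N$ and $P(v,o)=1$ for each leaf $v$. The number of excursions from $o$ in the soup has generating function $((1-r)/(1-rz))^\alpha$. Letting $N\to\infty$ and then $r\uparrow1$, we find that $(1-r)W$ converges in law to a Gamma variable of shape $\alpha$. So the upper tail can be exponential, and the lower tail can be of order $\varepsilon^\alpha$.

Reversibility cannot be dropped either. On $\Z/N\Z$ with unit masses and $P(x,x+1)=2^{-1/N}$, we have $W=1$ with probability $2^{-\alpha}$, and $W=N$ otherwise.

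We turn to the free field. Consider a connected, locally finite, transient weighted graph with vertex set $V$, possibly with killing. Let $G$ be its Green function and $\varphi$ the Gaussian free field on its metric graph. A \emph{sign cluster} is the intersection with $V$ of a connected component of $\{\varphi\ne0\}$.

\begin{corollary}\label{Cgff}
Theorem~\ref{Tmain} holds for the sign clusters of $\varphi$, with $a=1/2$. Moreover, there is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item Define $W^+$ and $M^+$ like $W$ and $M$, using only the clusters on which $\varphi>0$. Then $\Prob(W^+>tM^+)\le2e^{-ct}$ for all $t\ge1$.
\item Let $\Lambda\subset V$ be finite and nonempty. Put $g(y,z):=G(y,z)/\sqrt{G(y,y)G(z,z)}$ and $\sigma^2:=\sum_{y,z\in\Lambda}g(y,z)$. Then for all $x\in V$,
\[
\E\min(|K_x\cap\Lambda|,\sigma)\ge c\sum_{y\in\Lambda}g(x,y).
\]
\end{enumerate}
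\end{corollary}

There is no lower tail bound to accompany (1), since $W^+=0$ with probability $1/2$ when $m$ is a point mass. Part (2) is the hyperscaling inequality. On $\Z^d$ it gives $\E\min(|K_0|,n)\ge c_d\,n^{4/(d+2)}$, which is the correct order for $d=3,4,5$ by \cite{DPR}.

\section{Proof of the theorem}

Step 1 below reduces the theorem to the case where $V$ is finite and all row sums of $P$ are less than $1$. We assume this in the lemmas that follow. Then $\nu$ is finite, and $L:=I-P$ is self-adjoint and positive definite on $\ell^2(\pi)$. Write
\[
\langle f,h\rangle_P:=\langle Lf,h\rangle_{\ell^2(\pi)}
\]
for the Dirichlet inner product, and $\rho(T)$ for the spectral radius of a matrix $T$.

A \emph{trigger} is a set $\cE$ of paths with the following property: if $\gamma\in\cE$ and $\gamma'$ visits every vertex of $\gamma$, then $\gamma'\in\cE$. Its \emph{stopping kernel} $T(x,y)$ is the total weight of the paths from $x$ to $y$ that lie in $\cE$ and have no proper initial segment in $\cE$. This matrix is substochastic. The stopping kernel of a random trigger is defined by taking the expectation.

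A path $\gamma$ of length $n$ \emph{completes} $(\cE_1,\dots,\cE_k)$ if there are times $0=t_0\le t_1\le\dots\le t_k\le n$ with $\gamma[t_{l-1},t_l]\in\cE_l$ for all $l$. Each $t_l$ may be chosen as early as possible. Hence the paths from $x$ to $y$ that complete $(\cE_1,\dots,\cE_k)$ have total weight
\begin{equation}\label{Ecomplete}
(T_1\cdots T_kL^{-1})(x,y),
\end{equation}
where $T_l$ is the stopping kernel of $\cE_l$. For independent random triggers, \eqref{Ecomplete} is the expected total weight.

\begin{lemma}\label{Lself}
The stopping kernel $T$ of a random trigger is self-adjoint for $\langle\cdot,\cdot\rangle_P$. In particular, its operator norm for this inner product is $\rho(T)\le1$.
\end{lemma}

\begin{proof}
By linearity we may assume that the trigger $\cE$ is deterministic. Put $\Gamma:=TL^{-1}$. By \eqref{Ecomplete}, $\Gamma(x,y)$ is the total weight of the paths from $x$ to $y$ in $\cE$. Time reversal preserves $\cE$, so $\Gamma$ is self-adjoint on $\ell^2(\pi)$. Therefore $\langle Tf,h\rangle_P=\langle\Gamma Lf,Lh\rangle_{\ell^2(\pi)}$ is symmetric in $f$ and $h$.
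\end{proof}

To apply this to loops, we have to choose where they start. Let $S=\{v_1,v_2,\dots\}\subset V$, listed in a fixed order. Let $\nu_S$ give measure $P(\gamma)/j$ to each loop $\gamma$ that starts at some $v_i$, avoids $v_1,\dots,v_{i-1}$, and returns to $v_i$ exactly $j$ times. If $F(\gamma)$ depends only on the vertex set of $\gamma$, then summing over cyclic shifts gives
\begin{equation}\label{Eshift}
\int F\,d\nu_S=\int_{\{\gamma\text{ meets }S\}}F\,d\nu .
\end{equation}

\begin{lemma}\label{Ldecay}
Let $\cE,\cE',\cE_1,\dots,\cE_k$ be independent random triggers, where $k\ge0$. Suppose that $\cE$ and $\cE'$ have the same law and contain no path of length $0$, and that each $\cE_l$ has stopping kernel $T$. Then for every $S\subset V$,
\[
\int\Prob\bigl(\gamma\text{ completes }(\cE,\cE_1,\dots,\cE_k,\cE')\bigr)\,\nu_S(d\gamma)\le\rho(T)^k\int\Prob(\gamma\in\cE)\,\nu_S(d\gamma).
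\]
\end{lemma}

\begin{proof}
Fix $i$ and $z\in(0,1)$, and put $v:=v_i$. On $V\setminus\{v_1,\dots,v_{i-1}\}$ define $Q(x,y):=P(x,y)\chi(y)$, where $\chi(v)=z$ and $\chi=1$ elsewhere. Then $Q$ is reversible with respect to $\pi\chi$. A loop that starts at $v$ and returns $j$ times satisfies $P(\gamma)/j=\int_0^1Q(\gamma)\,dz/z$. So it suffices to prove the inequality with $\nu_S$ replaced by the weights $Q(\gamma)$ on loops starting at $v$.

Let $U$ and $\widetilde T$ be the stopping kernels of $\cE$ and $\cE_l$ for $Q$. Since $0\le\widetilde T\le T$ entrywise, $\rho(\widetilde T)\le\rho(T)$. Put $h:=(I-Q)^{-1}\one_v$, so that $\langle f,h\rangle_Q=z\pi(v)f(v)$ for all $f$. By \eqref{Ecomplete}, the left side is $(U\widetilde T^kUh)(v)$. By Lemma~\ref{Lself}, applied to $Q$,
\[
\langle U\widetilde T^kUh,h\rangle_Q=\langle\widetilde T^kUh,Uh\rangle_Q\le\rho(T)^k\langle Uh,Uh\rangle_Q=\rho(T)^k\langle U^2h,h\rangle_Q .
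\]
Finally, $(U^2h)(v)$ is the expected weight of the loops at $v$ that complete $(\cE,\cE')$, and all such loops lie in $\cE$.
\end{proof}

We can now prove the Hoffmann--J{\o}rgensen inequality for loops.

\begin{lemma}\label{Lhj}
Let $\ell>0$, and partition $V$ into blocks of mass at most $\ell$. For a path $\gamma$, let $w(\gamma)$ be the total mass of the blocks that it meets. Let $U$ be the stopping kernel of the random trigger $\{w>s\}$, where $s$ is uniform on $[\ell,2\ell]$. Put $q:=\nu(\ell<w\le4\ell)$. Then $\rho(U)\le4\sqrt q$, and
\begin{equation}\label{Ehj}
\nu\bigl(w>(3k+5)\ell\bigr)\le(4\sqrt q)^{\,k}\,\nu(w>\ell)\qquad\text{for all }k\ge1.
\end{equation}
In particular,
\begin{equation}\label{Egap}
\nu(\ell<w\le8\ell)\ge\min\bigl\{\tfrac1{64},\ \nu(w>8\ell)\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For a path $\beta$ of positive length, let $\beta^-$ be $\beta$ without its last vertex, and put
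\[
p(\beta):=\Prob\bigl(w(\beta^-)\le s<w(\beta)\bigr).
\]
If $p(\beta)>0$, then $w(\beta^-)\le2\ell$, $w(\beta)>\ell$, and $\beta$ ends in a block $b$ that $\beta^-$ does not meet. In that case $p(\beta)\le m(b)/\ell$. The trigger contains no path of length $0$. So joining two stopped paths and summing over cyclic shifts gives
\[
\operatorname{tr}U^2=\int\sum_{i\ne j}p(\gamma[i,j])\,p(\gamma[j,i])\ \nu(d\gamma).
\]
Here $i,j$ are positions on $\gamma$ modulo its length, and arcs are read forwards.

Consider a nonzero term, and let $b$ and $b'$ be the blocks of $x_i$ and $x_j$. Then $\ell<w(\gamma)\le4\ell$. Moreover, all visits to $b$ occur in the cyclic interval $[i,j)$, and all visits to $b'$ occur in $[j,i)$. In particular $b\ne b'$. Among the visits to $b\cup b'$ in cyclic order, $i$ is the only visit to $b$ that directly follows a visit to $b'$, and similarly for $j$. Thus $(b,b')$ determines $(i,j)$. The sum over $i\neq j$ is therefore at most $w(\gamma)^2/\ell^2\le16$. The eigenvalues of $U$ are real by Lemma~\ref{Lself}, so $\rho(U)^2\le\operatorname{tr}U^2\le16q$.

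A path stopped when $w$ first exceeds $s$ has $w\le3\ell$. Since $w$ is subadditive, a path with $w>(3k+5)\ell$ completes any $k+2$ triggers $\{w>s_l\}$ with $s_l\in[\ell,2\ell]$. So \eqref{Ehj} follows from Lemma~\ref{Ldecay} with $S=V$.

If $q\ge1/64$, then \eqref{Egap} is clear. Otherwise \eqref{Ehj} with $k=1$ gives $\nu(w>8\ell)\le\frac12\nu(w>\ell)$, which also implies \eqref{Egap}.
\end{proof}

The last lemma adapts the tree-cutting argument of \cite{Hu}. Configurations are finite multisets of loops, and repeated loops count as distinct elements. Fix $\lambda\ge\max_vm(v)$. Call a set \emph{light} if its mass is at most $\lambda$, and \emph{heavy} otherwise.

A cluster $K$ of $\omega$ \emph{splits} if $\omega=\omega_1+\omega_2$ and $K=K_1\cup K_2$, where each $K_i$ is heavy and is contained in a single cluster of $\omega_i$. A loop $\gamma\in\omega$ in $K$ is a \emph{hub} of $K$ if all clusters of $\omega-\gamma$ inside $K$ are light.

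\begin{lemma}\label{Ltree}
A cluster of mass greater than $3\lambda$ splits or has a hub. A cluster of mass greater than $2\lambda$ has at most one hub.
\end{lemma}

\begin{proof}
Let $H$ be the bipartite incidence graph of the vertices and loops of the cluster $K$. It is connected. Give the loop nodes mass $0$.

Suppose that $m(K)>3\lambda$ and that $K$ does not split. Take a spanning tree of $H$. Removing any tree edge leaves exactly one heavy side; orient the edge towards that side. Some node $z$ has no outgoing edge, and then all branches of the tree at $z$ are light.

Suppose that $z$ is a vertex. Collect branches until their total mass lies in $(\lambda,2\lambda]$. These branches and the remaining ones, each together with $z$, split $K$. So $z$ must be a loop.

Now suppose that $H-z$ has a heavy component. This component is a union of branches. Adding adjacent branches one at a time, we obtain a connected union of branches with mass in $(\lambda,2\lambda]$. The other branches are connected through $z$ and have total mass greater than $\lambda$, so again $K$ splits. Hence $z$ is a hub.

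For the second assertion, let $\gamma\ne\gamma'$ be hubs of $K$. A shortest path in $H$ from a vertex to $\{\gamma,\gamma'\}$ reaches one of them without using the other. So $K$ is covered by the cluster of $\gamma$ in $\omega-\gamma'$ and the cluster of $\gamma'$ in $\omega-\gamma$. Both are light, so $m(K)\le2\lambda$.
\end{proof}

We also use three standard facts about the Poisson process $\omega$.
\begin{itemize}
\item \emph{The BK inequality.} For increasing events $A,B$, let $A\circ B$ be the event that $\omega=\omega_1+\omega_2$ with $\omega_1\in A$ and $\omega_2\in B$. Then $\Prob(A\circ B)\le\Prob(A)\Prob(B)$. Our events depend only on the number of loops with each vertex set, so this follows from \cite{BK} by binomial approximation.
\item \emph{The Mecke formula} \cite[Theorem 4.1]{LP}. For $F\ge0$,
\[
\E\sum_{\gamma\in\omega}F(\gamma,\omega-\gamma)=\alpha\,\E\int F(\gamma,\omega)\,\nu(d\gamma).
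\]
\item \emph{The Markov property.} Reveal the clusters of some vertices one after another, together with their loops, each vertex being chosen from what has been seen so far. If $R$ is the union of the revealed clusters, then the remaining loops form a loop soup on $V\setminus R$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The argument has six steps. After a reduction, Steps 2 and 3 find a scale at which large clusters and long loops are both rare. Steps 4--6 prove exponential decay beyond that scale.

\medskip
\textit{Step 1.} We first reduce to the finite case. Take finite sets $V_n\uparrow V$, and let $P_n$ be the restriction of $(1-1/n)P$ to $V_n$. By thinning, the corresponding soups can be coupled so that they increase to $\omega$. Then $W_n\uparrow W$ and $m(K_{x,n})\uparrow m(K_x)$. Also $\Prob(W_n\le\lambda)\ge\delta$. So \eqref{Emax} and \eqref{Eroot} pass to the limit.

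We may assume that $\delta>0$, so that every vertex has mass at most $\lambda$. For a path $\gamma$, let $w_\omega(\gamma)$ be the total mass of the clusters of $\omega$ that it meets. This is increasing in $\omega$. For $r\ge\lambda$, put $D_r:=\{W\le r\}$. When $\omega\in D_r$, Lemma~\ref{Lhj} applies to $w_\omega$ with any $\ell\ge r$.

Suppose that $\gamma\in\omega$ satisfies $\omega-\gamma\in D_r$ and $w_{\omega-\gamma}(\gamma)>2r$. Then $\omega$ has exactly one cluster of mass greater than $r$. Its mass is $w_{\omega-\gamma}(\gamma)$, and $\gamma$ is a hub of it at level $r$. By Lemma~\ref{Ltree} there is at most one such $\gamma$. So the Mecke formula gives, for increasing $B$ and $2r<t\le\infty$,
\begin{align}
\alpha\,\E\bigl[\one_{B\cap D_r}\,\nu(2r<w_\omega\le t)\bigr]&\le\Prob(B\cap\{2r<W\le t\}),\label{Emecke}\\
\alpha\,\E\bigl[\one_{D_r}\,\nu(\gamma\text{ meets }K_x,\ w_\omega(\gamma)>2r)\bigr]&\le\Prob(m(K_x)>2r).\label{Emeckex}
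\end{align}

Set $\eta:=2^{-21}$ and $\theta:=\eta a/\alpha$, so that $\theta\le\eta$ and $\alpha\theta=\eta a$. For $r\geq\lambda$, define
\[
A_r:=\{W>r\}\cup\{\nu(w_\omega>2r)>\theta\},\qquad u(r):=1-\Prob(A_r).
\]
The event $A_r$ is increasing, and $u$ is nondecreasing.

\medskip
\textit{Step 2.} We find a scale at which $u\ge\delta/2$. Put
\[
n_1:=\lceil2(\eta a)^{-1}\log(2/\delta)\rceil,\qquad r_j:=16^j\lambda,\qquad B:=\{\nu(w_\omega>2r_{n_1})>\theta\}.
\]
Let $0\le j<n_1$. On $B\cap D_{r_j}$, inequality \eqref{Egap} with $\ell=2r_j$ gives $\nu(2r_j<w_\omega\le r_{j+1})\ge\theta$. So by \eqref{Emecke},
\[
\Prob(B\cap D_{r_{j+1}})\ge(1+\eta a)\,\Prob(B\cap D_{r_j}).
\]
Hence $\Prob(B\cap D_\lambda)\le(1+\eta a)^{-n_1}\le\delta/2$, and
\begin{equation}\label{Estart}
u(r_{n_1})\ge\Prob(D_\lambda\setminus B)\ge\delta/2.
\end{equation}

\medskip
\textit{Step 3.} We show that for $r\ge\lambda$,
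\begin{equation}\label{Edouble}
1-u(64r)\le(1-u(r))^2+\eta\,u(64r).
\end{equation}
We begin with the following claim:
\begin{equation}\label{Ecolour}
\text{if }\omega\in D_r\text{ and }\nu(w_\omega>64r)>\theta,\text{ then }\omega\in A_r\circ A_r .
\end{equation}
Indeed, \eqref{Egap} with $\ell=8r$ gives $\nu(w_\omega>8r)>2\theta$. Colour each cluster of $\omega$, with its loops, red or blue by an independent fair coin. Consider a loop $\gamma$ with $w:=w_\omega(\gamma)>8r$. The mass of the red clusters that it meets has mean $w/2$ and variance at most $rw/4$. By Chebyshev's inequality, with probability at least $1/2$ the red and blue masses both exceed $w/4>2r$. So for some colouring, this happens for a set of loops of $\nu$-measure greater than $\theta$. The red and blue parts of $\omega$ then both lie in $A_r$, which proves \eqref{Ecolour}.

Now let $\omega\in A_{64r}\setminus(A_r\circ A_r)$. Suppose first that $W\le64r$, so that $\nu(w_\omega>128r)>\theta$. By \eqref{Ecolour}, some cluster $K$ has mass greater than $r$. The loops in $K$ form a configuration in $A_r$. Deleting them lowers $w_\omega$ by at most $64r$, so the other loops also form a configuration in $A_r$. This is a contradiction.

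Therefore $W>64r$. Apply Lemma~\ref{Ltree} at level $r$. Since $\omega\notin A_r\circ A_r$, there is only one heavy cluster, and it does not split. So it has a hub $\gamma$. Then $\omega-\gamma\in D_r$ and $w_{\omega-\gamma}(\gamma)>64r$. The event $A_r\circ A_r$ is increasing, so \eqref{Ecolour} shows that $\omega-\gamma$ lies in
\[
Z:=D_r\cap\{\nu(w_\omega>64r)\le\theta\}.
\]
Note that $Z$ is disjoint from $A_{64r}$. By the Mecke formula,
\[
\Prob\bigl(A_{64r}\setminus(A_r\circ A_r)\bigr)\le\alpha\,\E\bigl[\one_Z\,\nu(w_\omega>64r)\bigr]\le\alpha\theta\,\Prob(Z)\le\eta\,u(64r).
\]
Together with the BK inequality, this proves \eqref{Edouble}.

If $u(r)\le1-2\eta$, then \eqref{Edouble} gives
\[
u(64r)\ge\frac{2-u(r)}{1+\eta}\,u(r)\ge(1+\eta/2)\,u(r).
\]
Start from \eqref{Estart}, and iterate at most $\lceil4\eta^{-1}\log(2/\delta)\rceil$ times. We obtain $\lambda_*$ such that
\begin{equation}\label{Escale}
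\lambda\le\lambda_*\le(2/\delta)^{C_1/a}\lambda,\qquad\Prob(A_{\lambda_*})\le2\eta,
\end{equation}
where $C_1$ is absolute.

Until the end of Step 6, we rescale $m$ so that $\lambda_*=1$. Light now means of mass at most $1$, and $D:=D_1$.

\medskip
\textit{Step 4.} This step runs the stopping time argument along a fixed path $\beta$. Let $\omega_1,\omega_2,\dots$ be independent copies of $\omega$. Let $p_k(\beta)$ be the probability that $\beta$ completes
\[
(\{w_{\omega_1}>4\},\dots,\{w_{\omega_k}>4\}),
\]
with $p_0:=1$. We claim that for every $R\subset V$, the soup $\omega'$ on $V\setminus R$ satisfies
\begin{equation}\label{Epath}
\Prob\left(\begin{array}{c}\text{the clusters of $\omega'$ in $V\setminus R$ met by $\beta$}\\ \text{are all light and have total mass}>5k\end{array}\right)\le p_k(\beta).
\end{equation}

We use induction on $k$, the case $k=0$ being trivial. Let $n$ be the length of $\beta$. Reveal the clusters along $\beta$, up to the first time $\tau$ at which their total mass exceeds $4$. On the event in \eqref{Epath}, $\tau$ is finite and the revealed mass is at most $5$. So $\beta[\tau,n]$ meets unrevealed clusters, all light, of total mass greater than $5(k-1)$. By the Markov property and the induction hypothesis, the left side of \eqref{Epath} is at most
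\[
\E\bigl[p_{k-1}(\beta[\tau,n]);\ \tau<\infty\bigr].
\]
Realise $\omega'$ as the loops of $\omega_1$ that avoid $R$. The first time $\tau_1$ with $w_{\omega_1}(\beta[0,\tau_1])>4$ then satisfies $\tau_1\le\tau$. Also, $p_{k-1}(\beta[i,n])$ is nonincreasing in $i$. So the last display is at most $\E[p_{k-1}(\beta[\tau_1,n]);\,\tau_1<\infty]=p_k(\beta)$. This proves \eqref{Epath}.

\medskip
\textit{Step 5.} We now bound the clusters that have a hub. We claim that for $k\ge0$,
\begin{align}
\Prob(\text{some cluster of mass}>5k+10\text{ has a hub})&\le2\cdot64^{-k}\,\Prob(W>1),\label{Ehub}\\
\Prob(m(K_x)>5k+10\text{ and }K_x\text{ has a hub})&\le2\cdot64^{-k}\,\Prob(m(K_x)>1).\label{Ehubx}
\end{align}

Let $s,s',s_1,\dots,s_k$ be uniform on $[2,4]$, independent of each other and of the soups. Define the triggers
\[
\cE:=\{w_\omega>s\},\qquad\cE':=\{w_\omega>s'\},\qquad\cE_l:=\{w_{\omega_l}>s_l\}.
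\]
Let $T$ be the stopping kernel of $\cE_l$. It is the average over $\omega_l$ of the conditional stopping kernels. These have Dirichlet norm at most $1$ by Lemma~\ref{Lself}. When $\omega_l\notin A_1$, the norm is at most $4\sqrt\theta$ by Lemma~\ref{Lhj} with $\ell=2$. So by \eqref{Escale},
\begin{equation}\label{Erho}
\rho(T)\le2\eta+4\sqrt\eta\le1/64 .
\end{equation}

Fix a loop $\gamma=(x_0,\dots,x_n)$. Let $X_\gamma$ be the event that all clusters of $\omega$ met by $\gamma$ are light and that $w_\omega(\gamma)>5k+10$. Let $Y_\gamma$ be the event that $\omega\in D$ and that $\gamma$ completes $(\cE,\cE_1,\dots,\cE_k,\cE')$. We show that for every $S\subset V$,
\begin{equation}\label{Ecompare}
\Prob(X_\gamma,\ K_{x_0}=S)\le2\,\Prob(Y_\gamma,\ K_{x_0}=S).
\end{equation}

Reveal the clusters of $\omega$ from both ends of $\gamma$. Stop at the first $i$ with $w_\omega(\gamma[0,i])>4$, and at the last $j$ with $w_\omega(\gamma[j,n])>4$. Let $R$ be the union of the revealed clusters. Let $J$ be the event that $i$ and $j$ exist, $i<j$, all revealed clusters are light, and $K_{x_0}=S$.

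On $X_\gamma\cap\{K_{x_0}=S\}$ we have $m(R)\le10$. So $J$ holds, and $\gamma[i,j]$ meets unrevealed clusters, all light, of total mass greater than $5k$. By the Markov property and \eqref{Epath},
\[
\Prob(X_\gamma,\ K_{x_0}=S)\le\E\bigl[\one_J\,p_k(\gamma[i,j])\bigr].
\]
On $J$, the conditional probability of $D$ given the revealed clusters is at least $\Prob(D)\ge1/2$. This is because the soup on $V\setminus R$ is dominated by the full soup. So the right side is at most $2\,\E[\one_{J\cap D}\,p_k(\gamma[i,j])]$. Finally, all the thresholds $s,s',s_l$ are at most $4$. Hence $\gamma[0,i]\in\cE$ and $\gamma[j,n]\in\cE'$, and $\gamma[i,j]$ completes $(\cE_1,\dots,\cE_k)$ with conditional probability at least $p_k(\gamma[i,j])$. This proves \eqref{Ecompare}.

By the Mecke formula and \eqref{Eshift}, the left side of \eqref{Ehubx} is at most
\[
\alpha\sum_{S\ni x}\int\Prob(X_\gamma,\ K_x=S)\,\nu_S(d\gamma).
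\]
Under $\nu_S$ the loop starts in $S$, so $\{K_x=S\}=\{K_{x_0}=S\}$ and \eqref{Ecompare} applies. Next condition on $\omega\in D$. Then $\cE$ and $\cE'$ are independent, have the same law, and contain no path of length $0$. So Lemma~\ref{Ldecay} and \eqref{Erho} bound the last display by
\[
2\cdot64^{-k}\,\alpha\,\E\bigl[\one_D\,\nu(\gamma\text{ meets }K_x,\ w_\omega(\gamma)>2)\bigr].
\]
Now \eqref{Emeckex} gives \eqref{Ehubx}.

In the same way, the left side of \eqref{Ehub} is at most
\[
\alpha\int\Prob(X_\gamma)\,\nu_V(d\gamma)\le2\alpha\int\Prob(Y_\gamma)\,\nu_V(d\gamma)\le2\cdot64^{-k}\,\alpha\,\E\bigl[\one_D\,\nu(w_\omega>2)\bigr].
\]
The first inequality is \eqref{Ecompare} summed over $S$. Then \eqref{Emecke} gives \eqref{Ehub}.

\medskip
\textit{Step 6.} For integers $n\ge1$, put $f(n):=\Prob(W>n)$ and $f_x(n):=\Prob(m(K_x)>n)$. By \eqref{Escale}, $f(1)\le2^{-20}$.

Let $n\ge10$, and suppose that a cluster of mass greater than $n$ splits into $K_1$ and $K_2$. Put $j:=\min(\lceil m(K_1)\rceil-1,\,n-2)\geq1$. Then $m(K_1)>j$ and $m(K_2)>n-1-j$. If the cluster is $K_x$, we may label the parts so that $x\in K_1$. Lemma~\ref{Ltree}, the BK inequality and Step 5 therefore give, with $k=\lfloor n/5\rfloor-2$,
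\begin{align*}
f(n)&\le\sum_{j=1}^{n-2}f(j)f(n-1-j)+2\cdot64^{-k}f(1),\\
f_x(n)&\le\sum_{j=1}^{n-2}f_x(j)f(n-1-j)+2\cdot64^{-k}f_x(1).
\end{align*}
For $n\le9$ we use $f(n)\le f(1)$ and $f_x(n)\le f_x(1)$.

Let $\Phi_N:=\sum_{n=1}^N2^nf(n)$ and $\Psi_N:=\sum_{n=1}^N2^nf_x(n)$. Since
\[
\sum_{n=1}^92^n+\sum_{k\ge0}2\cdot64^{-k}\cdot31\cdot2^{5k+10}\le2^{17},
\]
we obtain
\[
\Phi_N\le\tfrac18+2\Phi_{N-1}^2,\qquad\Psi_N\le2^{17}f_x(1)+2\Phi_N\Psi_N .
\]
By induction $\Phi_N\le1/4$ for all $N$, and hence $\Psi_N\le2^{18}f_x(1)$.

Now undo the rescaling. Let $t\ge1$, and put $y:=t\lambda/\lambda_*$. The bounds just proved, together with the trivial ones when $y<1$, give
\[
\Prob(W>t\lambda)\le2^{1-y},\qquad\Prob(m(K_x)>t\lambda)\le\min(1,2^{19-y})\,\Prob(m(K_x)>\lambda).
\]
Both $2^{1-y}$ and $\min(1,2^{19-y})$ are at most $2^{1-y/19}$. In view of \eqref{Escale}, the theorem follows with $C=C_1+5$.
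\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cgff}]
We use three results of Lupu \cite{Lu}.
\begin{itemize}
\item The components of $\{\varphi\ne0\}$ have the law of the clusters of the Brownian loop soup of intensity $1/2$ on the metric graph. These clusters are formed by finite chains of intersecting loops.
\item The trace of this soup on the vertices is the loop soup of intensity $1/2$ of the random walk on the graph.
\item For vertices $y,z$ we have $\Prob(z\in K_y)=\frac2\pi\arcsin g(y,z)$.
\end{itemize}

Subdivide every cable into $2^n$ equal parts, and give the new vertices mass $0$. This does not change the metric graph. So Theorem~\ref{Tmain} applies to the trace of the soup on the $n$th subdivision.

The range of a loop has finitely many boundary points. A given interior point of a cable is such a boundary point only for a null set of loops, because Brownian motion crosses a point as soon as it hits it. So by the Mecke formula, two loops of the soup that intersect almost surely share a vertex or an interval. In either case they share a subdivision point. The clusters of the traces, restricted to $V$, therefore increase to the sign clusters. As in Step 1, \eqref{Emax} and \eqref{Eroot} pass to the limit.

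For (1), the symmetry $\varphi\mapsto-\varphi$ gives $\Prob(W>M^+)\le2\Prob(W^+>M^+)\le2/e$. Apply \eqref{Emax} with $\lambda=M^+$, and use $W^+\le W$.

For (2), take $m(K)=|K\cap\Lambda|$. We have $\frac2\pi g(y,z)\le\Prob(z\in K_y)\le g(y,z)$. Hence $\E W^2\le\sigma^2$, and $\Prob(W\le2\sigma)\ge3/4$. Integrating \eqref{Eroot} with $\lambda=2\sigma$ gives
\[
\frac2\pi\sum_{y\in\Lambda}g(x,y)\le\E\,m(K_x)\le\E\min(m(K_x),2\sigma)+\frac{4\sigma}{\kappa}\,\Prob(m(K_x)>2\sigma).
\]
Here $\kappa$ is bounded below by an absolute constant. So the right side is at most a constant multiple of $\E\min(m(K_x),\sigma)$.
\end{proof}

\subsection*{Concluding remarks}

Theorem~\ref{Tmain} remains true if an independent Bernoulli bond percolation is added to the soup. The open edges can be represented as a Poisson family of two-point sets, and such a set is never a hub of a cluster of mass greater than $2\lambda$. The proof is otherwise unchanged. Taking $P=0$ then recovers Theorem~\ref{Thu}, up to constants and a smaller exponent in the lower tail.

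Two questions are not settled here. The first is the exact lower tail exponent. For $\alpha\le1$ we have shown only that it lies between $\alpha/C$ and $\alpha$. The second is whether universal tightness holds for the FK--Ising model on every graph. Our argument does not reach that model, because it relies on the BK inequality.

\end{document}
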